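# Counterfactual Optimization of Sequential Interventions: Aspiration Levels and a Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A treatment strategy that raises average welfare can leave some patients worse off than usual care would have. We study how to maximize welfare over any finite number of treatment stages under a bound on this harm. The bound must hold for every joint law of the potential outcomes that is compatible with a sequentially randomized trial. For the probability of harm we solve the problem exactly, with no dominance or copula assumption. An optimal regime follows usual care until a stopping time, fixes one *aspiration level*, and then solves an ordinary dynamic program that penalizes finishing below that level. Under stochastic dominance, and hence for all binary outcomes, the stopping time is given by a priority score of Gittins type. We also prove a dichotomy for efficiently computable harm functions. In finite Markov models the problem is solvable in polynomial time if harm is a threshold event, and it is PSPACE-hard for every other monotone harm function.

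## 1 Introduction

Many treatments are given in stages, with later decisions depending on earlier responses. Methods for such *dynamic treatment regimes* usually maximize a mean outcome (Murphy, 2003). The duty to do no harm raises a second question: how many patients end up worse off than if usual care had been followed throughout? No trial identifies this number, because it compares two courses of treatment for the same person.

Scauda, Freidling and Zhao (2026) study this question for a single decision. They maximize welfare subject to a bound on worst-case expected harm. When the best arm stochastically dominates the others and harm is subadditive, their solution ranks groups by a priority score and moves them directly to the best arm. They call this structure *lexical leapfrogging*.

Several decisions bring three new difficulties. The unknown object is a joint law of exponentially many overlapping trajectories. Harm is not a sum of stagewise terms, since an early setback can be repaired later. Finally, worst-case harm is not determined by the outcome distribution of a regime. Natural variation can be correlated with a patient's fate under usual care, whereas a lottery run by the policy maker cannot, so lotteries can serve as a hedge. We show that the probability of harm admits an exact and simple solution despite these difficulties, and that it is essentially the only harm measure that does.

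### 1.1 Preview of the results

At stage $t=1,\dots,T$, covariates $X_t$ are observed and a treatment $Z_t$ is chosen from a finite set $\mathcal Z$. A last observation $X_{T+1}$ follows. Covariates take values in standard Borel spaces. The history at stage $t$ is $S_t=(X_1,Z_1,\dots,Z_{t-1},X_t)$, and histories at stage $T+1$ are called *terminal*.

The outcome $Y$, on which harm is judged, and the utility $R$ are real Borel functions of the terminal history. One may take $R=Y$, or let $Y$ be a separate safety outcome. Each sequence $\bar z\in\mathcal Z^T$ has a potential trajectory
$$S(\bar z)=\big(X_1,z_1,X_2(z_1),\dots,z_T,X_{T+1}(z_1,\dots,z_T)\big).$$
We assume the following throughout.

- **A1.** The law of $X_1$ and the transition kernels $P(dx\mid s,z)$ are given, and each $S(\bar z)$ has the law that they generate. The utility is integrable under each treatment sequence, both unconditionally and starting from any history.
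- **A2.** The baseline regime assigns treatment $d(s)$ at history $s$. If usual care is random, its recommendation is recorded as part of $X_t$.
- **A3.** A *regime* $\pi$ assigns $Z_t=\pi(S_t,\xi)$, where the random seed $\xi$ is independent of all potential trajectories. It is *deterministic* if it ignores $\xi$.
- **A4.** The harm function $h:\mathbb R\to[0,\infty)$ is nonincreasing and vanishes on $[0,\infty)$.

Let $\Gamma$ be the class of all joint laws of the potential trajectories that satisfy A1. Write $Y^\pi$ and $R^\pi$ for the outcome and utility under $\pi$. Our problem is
$$v(B)=\sup\{\mathsf E R^\pi:\ \mathrm{Harm}(\pi)\le B\},\qquad \mathrm{Harm}(\pi)=\sup_{\gamma\in\Gamma}\mathsf E_\gamma\, h(Y^\pi-Y^d).\tag{1}$$
A *threshold* harm function is $h(y)=\mathbf 1\{y<-\delta\}$ with $\delta\ge0$. It gives the probability of losing more than a margin $\delta$. Our main finding, Theorem 2 below, can be summarized as follows.

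> **For threshold harm, it is optimal to wait, fix one aspiration level, and then solve an ordinary dynamic program.**

A model is *finite* if its covariate spaces are finite. A *finite Markov model* has three further properties: the kernels and $d$ depend on the history only through $(t,X_t)$, the outcome is a function of $X_{T+1}$, and the utility is a sum of stagewise and terminal rewards. Its data are rational numbers, listed stage by stage.

**Theorem 1.** *Fix a harm function $h$ that maps rationals to rationals and is computable there in polynomial time.*

*(a) If $h$ takes at most one positive value on $\mathbb Q$, then (1) can be solved in polynomial time for finite Markov models.*

*(b) Otherwise it is PSPACE-hard to decide, given a finite Markov model and rationals $B$ and $v_0$, whether some regime has $\mathrm{Harm}(\pi)\le B$ and $\mathsf ER^\pi\ge v_0$. This holds even when $R=Y$ and $|\mathcal Z|=2$.*

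Part (b) covers the negative part $h(y)=\max\{-y,0\}$, squared and capped losses, and severity scales with two or more grades.

A small example shows why timing matters even for a binary outcome. There are two groups of equal size, and usual care succeeds with probability $0.5$ in each. Switching at stage 1 gives success probability $0.9$ in the first group and $0.8$ in the second. In the first group only, an interim scan reveals whether usual care will fail, and a rescue treatment then succeeds with probability $0.7$.

| History | Gain $\Delta$ | Worst-case harm $H$ | One-stage score $\Delta/H$ | Sequential score $\Lambda$ |
|---|---|---|---|---|
| Group 1, stage 1 | 0.4 | 0.1 | 4 | 0.5 |
| Group 2, stage 1 | 0.3 | 0.2 | 1.5 | 1.5 |
| Group 1, failing at stage 2 | 0.7 | 0 | $\infty$ | $\infty$ |

With $B=0.05$, the one-stage score spends the whole budget on group 1 and gains $0.20$. The sequential score of Section 5 reverses the order of the groups. It waits and rescues in group 1, switches half of group 2, and gains the optimal $0.25$.

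### 1.2 Related work and contributions

Richens et al. (2022) define counterfactual harm relative to a default policy, and Kallus (2022) gives sharp bounds on the fraction harmed. Policy choice under such criteria is studied by Ben-Michael et al. (2024), Scauda et al. (2026) and Jin and Egami (2026). Their optimality results concern a single decision.

For sequential decisions, Li, Wu and Shi (2026) penalize a sum of one-step harm rates, identified through a specified copula. Haugh and Singal (2023), Lally et al. (2025) and Qi and Xiong (2026) bound counterfactual quantities in structural models whose mechanisms are shared across histories. Those models make cross-world assumptions that we do not make.

Two further papers are close to ours in form. Shahn (2026) obtains sharp bounds on the value of an oracle who knows all potential outcomes. He does so by recursively joining counterfactual subtrees, as we do. The initiation regimes of Laurendeau, Sarvet and Stensrud (2026) also follow usual care up to a stopping time, with the aim of exploiting clinicians' private information. We are not aware of an earlier solution of (1) for more than one stage.

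Our main technical contribution is Lemma 2, which replaces an entire decision tree by one virtual treatment, simultaneously for all regimes. The second is the hardness reduction, which works for every non-threshold harm function in Theorem 1. The contrast between the two cases has a parallel in risk-sensitive control. There, Hau et al. (2023) show that a risk-level recursion is exact for value-at-risk but not for conditional value-at-risk.

### 1.3 Outline

Section 2 introduces aspiration regimes, and Section 3 constructs the virtual treatment. Section 4 proves the main optimality theorem. Section 5 derives priority scores, and Section 6 treats other harm functions. Section 7 discusses limitations. Proofs not given in the text are in the Appendix.

## 2 Threshold harm and aspiration levels

In Sections 2–4 we take $h(y)=\mathbf 1\{y<-\delta\}$ unless stated otherwise.

### 2.1 A review of the bound for two outcomes

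The following facts are classical (Makarov, 1982; Rüschendorf, 1982). We include a proof in the Appendix because the treatment of ties matters.

**Lemma 1.** *Let $\mu,\nu$ be laws on $\mathbb R$, let $\theta\ge0$, and let $U$ be uniform on $(0,1)$. Using quantile functions, define the* rotation by $\theta$ *as the coupling $A=\mu^{-1}(U)$, $A'=\nu^{-1}((U-\theta)\bmod 1)$.*

*(a) If $\nu(-\infty,c)\ge\mu(-\infty,c)-\theta$ for all $c$, then $\mathsf P(A'>A)\le\theta$.*

*(b) Let $H=\min_{c\in[-\infty,\infty]}\{\mu(c,\infty)+\nu(-\infty,c)\}$. Every coupling of $\mu$ and $\nu$ has $\mathsf P(A'<A)\le H$. For $\varepsilon>0$, the rotation by $1-H+\varepsilon$ has $\mathsf P(A'<A)\ge H-\varepsilon$.*

### 2.2 Aspiration regimes

**Definition 1.** An *aspiration regime* is a regime $\pi$ together with a release time $\tau\in\{1,\dots,T+1\}$ and a level $C\in[-\infty,\infty]$. The regime agrees with $d$ before stage $\tau$. The event $\{\tau=t\}$, and the value of $C$ on it, are determined by $(S_t,\xi)$. Its *certificate* is
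$$\mathrm{Cert}(\pi)=\mathsf P(\tau\le T,\ Y^d>C+\delta)+\mathsf P(\tau\le T,\ Y^\pi<C).$$

A patient who is never released is not harmed. Neither is a released patient with $Y^d\le C+\delta$ and $Y^\pi\ge C$. Hence
$$\mathrm{Harm}(\pi)\le\mathrm{Cert}(\pi).\tag{2}$$
The two trajectories agree up to $S_\tau$, so each term of the certificate involves only one of them. The certificate therefore does not depend on $\gamma$. It can be estimated from a trial comparing $\pi$ with $d$, however the rule $(\pi,\tau,C)$ was fitted beforehand.

Fix a multiplier $\lambda>0$ and write $Pf(s,z)=\int f(s,z,x)\,P(dx\mid s,z)$. Let $F_s$ be the law of the outcome when $d$ is followed from $s$. At terminal histories set $W_{\lambda,c}=R-\lambda\mathbf 1\{Y<c\}$ and $J_\lambda=R$. At other histories set
$$\begin{aligned}
W_{\lambda,c}(s)&=\max_z PW_{\lambda,c}(s,z),\\
M_\lambda(s)&=\max_{c\in[-\infty,\infty]}\{W_{\lambda,c}(s)-\lambda F_s(c+\delta,\infty)\},\\
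J_\lambda(s)&=\max\{M_\lambda(s),\ PJ_\lambda(s,d(s))\}.
\end{aligned}\tag{3}$$
Section 3 shows that the maximum over $c$ is attained measurably.

Let $\pi_\lambda$ be the following deterministic aspiration regime. It follows $d$ until the first stage at which $M_\lambda(S_t)=J_\lambda(S_t)$. It then fixes a maximizing level $C$ and chooses treatments that maximize $PW_{\lambda,C}$. Backward induction gives
$$\mathsf ER^{\pi_\lambda}-\lambda\,\mathrm{Cert}(\pi_\lambda)=\mathsf EJ_\lambda(X_1).\tag{4}$$
The difficulty is to show that no other regime, including one that hedges, does better.

## 3 A virtual dominant treatment

Let $V$ be the unconstrained optimal value, so that $V=R$ at terminal histories and $V(s)=\max_zPV(s,z)$ elsewhere. Let $r(s,z)=V(s)-PV(s,z)\ge0$ be the regret of treatment $z$ in the sense of Murphy (2003).

We define laws $G_s$ by backward recursion. At a terminal history, $G_s$ is the point mass at $Y(s)$. Otherwise,
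$$G_{s,z}=\int G_{(s,z,x)}\,P(dx\mid s,z),\qquad G_s(-\infty,c)=\min_z\Big\{G_{s,z}(-\infty,c)+\frac{r(s,z)}{\lambda}\Big\}.\tag{5}$$
The minimum is nondecreasing and left-continuous in $c$. Its limits are $0$ and $1$, because $\min_z r(s,z)=0$. Thus $G_s$ is a probability law, although it need not be the outcome law of any regime.

Induction in (3) and (5) gives $W_{\lambda,c}(s)=V(s)-\lambda G_s(-\infty,c)$. Consequently
$$M_\lambda(s)=V(s)-\lambda H_\lambda(s),\qquad H_\lambda(s)=\min_c\{F_s(c+\delta,\infty)+G_s(-\infty,c)\}.\tag{6}$$
The function in braces is Borel in $(s,c)$ and lower semicontinuous in $c$ on the compact set $[-\infty,\infty]$. Every such function has a Borel minimizer (Brown and Purves, 1973).

The *array from $s$* is the collection of all potential covariates after history $s$. A law for this array is *admissible* if every remaining treatment sequence has the trajectory law generated by the kernels.

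**Lemma 2 (Virtual treatment).** *For every history $s$, there is a joint law of an admissible array from $s$ and a variable $\tilde Y\sim G_s$ such that every regime $\pi$ started at $s$ satisfies*
$$\mathsf P(Y^\pi>\tilde Y)\le\frac{V(s)-\mathsf ER^\pi}{\lambda}.\tag{7}$$
*The joint law does not depend on $\pi$ and can be chosen Borel in $s$.*

Think of $\tilde Y$ as the outcome of a virtual treatment with the best possible expected utility $V(s)$. A regime can exceed $\tilde Y$ with probability $p$ only by giving up at least $\lambda p$ in utility. When harm is priced at $\lambda$, this is never profitable. The virtual treatment therefore plays the role of a dominant arm, even when no real regime is dominant.

The argument needs every loss to carry the same penalty. The next example shows what happens otherwise.

**Example 1 (Hedging).** Suppose that $0<\alpha=h(-b)<\beta=h(-a)$, and let $R=Y$. The baseline outcome is $0$ with probability $1/4$ and $-a$ otherwise. Leaving the baseline at stage 1 leads to one of two equally likely states.

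- In the first state, the outcome is $-b$ with probability $1/2$ and a positive prize otherwise. Its mean is $m$.
- In the second state there is a choice. A safe treatment gives the outcome $m$. A risky one gives $-a$ with probability $1/2$ and a positive prize otherwise, with mean $m+\beta/4$.

Consider leaving the baseline and choosing the risky treatment with probability $p$. Only patients with $Y^d=0$ can be harmed. Given all potential outcomes, such a patient has expected loss at most $\max\{\alpha,p\beta\}$. Each of the two bad events has probability $1/4$ and can be aligned with $\{Y^d=0\}$, so this bound is attained. Hence
$$\mathsf EY^\pi-\mathrm{Harm}(\pi)=m+p\beta/8-\max\{\alpha,p\beta\}/4.$$
The unique maximizer is $p=\alpha/\beta\in(0,1)$. For large $m$, staying with the baseline is worse, so no deterministic regime maximizes $\mathsf EY^\pi-\mathrm{Harm}(\pi)$.

## 4 A general optimality theorem

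**Theorem 2.** *Assume A1–A3 and let $h(y)=\mathbf 1\{y<-\delta\}$.*

*(i) For every $\lambda>0$,*
$$\max_\pi\{\mathsf ER^\pi-\lambda\,\mathrm{Harm}(\pi)\}=\mathsf EJ_\lambda(X_1),$$
*where the maximum is over all randomized, history-dependent regimes. It is attained by $\pi_\lambda$, and $\mathrm{Harm}(\pi_\lambda)=\mathrm{Cert}(\pi_\lambda)$. In particular, $\pi_\lambda$ solves (1) for $B=\mathrm{Cert}(\pi_\lambda)$.*

*(ii) For every $B>0$,*
$$v(B)=\inf_{\lambda>0}\{\mathsf EJ_\lambda(X_1)+\lambda B\}.$$
*This value is approached by feasible initial lotteries between two regimes from $\{d\}\cup\{\pi_\lambda:\lambda>0\}$. In a finite model the formula also holds for $B=0$, and such a lottery attains $v(B)$ for every $B\ge0$.*

*Proof.* (i) Fix $\varepsilon>0$. We construct admissible laws $\gamma_s$, Borel in $s$, under which every regime started at $s$ satisfies
$$\mathsf ER^\pi-\lambda\,\mathsf P(Y^\pi<Y^d-\delta)\le J_\lambda(s)+\lambda\varepsilon.\tag{8}$$
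By conditioning on the seed, it suffices to treat deterministic regimes. At a terminal history $Y^\pi=Y^d$, and (8) is immediate.

At a nonterminal history $s$, the array splits into disjoint branches, one for each next treatment. We generate them in three steps.

1. In the branch $d(s)$, draw the next covariate $x$ from $P(\cdot\mid s,d(s))$ and the rest from $\gamma_{(s,d(s),x)}$. This determines $Y^d\sim F_s$.
2. Draw $\tilde Y\sim G_s$ conditionally on $Y^d$, using Lemma 1(b), so that $\mathsf P(\tilde Y<Y^d-\delta)\ge H_\lambda(s)-\varepsilon$.
3. Draw an array from its conditional law given $\tilde Y$ in Lemma 2, and keep its branches $z\ne d(s)$.

Each treatment sequence uses only one branch, so the resulting law is admissible. The conditional laws can be chosen Borel in $s$, because Borel kernels on products of standard Borel spaces have Borel disintegrations (Bertsekas and Shreve, 1978, Proposition 7.27).

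If $\pi$ starts with $d(s)$, the induction hypothesis bounds the left side of (8) by $PJ_\lambda(s,d(s))+\lambda\varepsilon$. If it starts with another treatment, (7) gives
$$\begin{aligned}
\mathsf P(Y^\pi<Y^d-\delta)&\ge\mathsf P(\tilde Y<Y^d-\delta)-\mathsf P(Y^\pi>\tilde Y)\\
&\ge H_\lambda(s)-\varepsilon-\frac{V(s)-\mathsf ER^\pi}{\lambda}.
\end{aligned}$$
By (6), the left side of (8) is then at most $M_\lambda(s)+\lambda\varepsilon$. This proves (8).

Integrating over $X_1$ and letting $\varepsilon\downarrow0$ gives $\mathsf ER^\pi-\lambda\,\mathrm{Harm}(\pi)\le\mathsf EJ_\lambda(X_1)$ for every $\pi$. Together with (2) and (4), this proves (i).

(ii) Let $\tilde v(B)$ be the supremum of $\sum_i q_i\mathsf ER^{\pi_i}$ over finite lotteries $(q_i)$ on the stated family with $\sum_iq_i\mathrm{Harm}(\pi_i)\le B$. Harm is a supremum of expectations and is therefore convex under lotteries. With (i), this gives
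$$\tilde v(B)\le v(B)\le\inf_{\lambda>0}\{\mathsf EJ_\lambda(X_1)+\lambda B\}.$$

The function $\tilde v$ is bounded, concave and nondecreasing. Its conjugate $\tilde v^*(\lambda)=\sup_{B\ge0}\{\tilde v(B)-\lambda B\}$ is at least $\mathsf EJ_\lambda(X_1)$, because $\pi_\lambda$ belongs to the family. For $B>0$, concavity gives $\tilde v(B)=\inf_{\lambda>0}\{\tilde v^*(\lambda)+\lambda B\}$, so both inequalities are equalities.

Two regimes suffice, since the weights solve a linear program with two constraints. A finite model has finitely many deterministic regimes. In that case the supremum is attained and $\tilde v$ is piecewise linear, so the argument also covers $B=0$. ∎

Theorem 2 and Example 1 together characterize threshold harm. Deterministic regimes maximize the penalized objective in all finite models if and only if $h$ takes at most one positive value. Indeed, such an $h$ agrees with a multiple of a threshold function on any finite set of outcome differences.

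Since $R$ is arbitrary, the theorem also yields the sharp bound for *any* given regime.

**Corollary 1.** *In a finite model with threshold harm, $\mathrm{Harm}(\pi)$ equals the smallest certificate among the aspiration regimes that have the same trajectory law as $\pi$.*

Thus aspiration regimes remain sufficient when further constraints are placed on the trajectory law, such as resource limits or parity of treatment rates.

*Proof of Theorem 1(a).* If $h$ vanishes on all outcome differences of the instance, the problem is unconstrained. Otherwise it is a positive multiple of a threshold function on those differences.

Rounding a level up to the next outcome value, or down to the largest value if there is none above it, never increases the certificate. We may therefore restrict $C$ to the outcome values. Augment the state with a label that is either "waiting" or one of these levels. Charge $F_s(c+\delta,\infty)$ for release with level $c$, and charge $\mathbf 1\{Y<c\}$ at the end. The first charge depends only on the stage, the state and $c$, and is computed by backward recursion.

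The expected total charge is the certificate. By (2) and Theorem 2, problem (1) is thus a constrained Markov decision problem of polynomial size. This is a linear program in the state–action probabilities (Altman, 1999). ∎

**Remark 1.** For a random baseline, A1 and A2 constrain only single-world laws, as in Robins (1986) and Richardson and Robins (2013). Scauda et al. (2026) also take the baseline assignment to be independent of all potential outcomes jointly. For a deterministic baseline there is no difference. For a random one, our regimes remain feasible under the stronger assumption, but we do not claim that they remain optimal.

## 5 Priority scores

Let $R=Y$. Call a deterministic regime $\pi^*$ *dominant* if, from every history, its outcome stochastically dominates that of every other regime. For a binary outcome, the regime given by ordinary dynamic programming is always dominant.

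Let $V^d(s)$ be the mean of $F_s$, and put $\Delta(s)=V(s)-V^d(s)$. Let $H(s)$ be the supremum of $\mathsf Eh(Y^*-Y^d)$ over all couplings of the outcome laws of $\pi^*$ and $d$ from $s$. For a binary outcome and the probability of harm, $H(s)=\min\{V^d(s),1-V(s)\}$. Both $\Delta$ and $H$ vanish at terminal histories.

For a history $s$ at stage $t\le T$, define
$$\Lambda(s)=\inf_\sigma\frac{\Delta(s)-\mathsf E_s\Delta(S_\sigma)}{H(s)-\mathsf E_sH(S_\sigma)}.\tag{9}$$
Here $\mathsf E_s$ refers to following $d$ from $s$. The infimum is over stopping times $t<\sigma\le T+1$ that make the denominator positive, with $\inf\emptyset=\infty$. Like the index of Gittins (1979), this score is an extremal ratio over stopping times. It compares the extra benefit of acting now rather than later with the extra harm.

**Theorem 3.** *Suppose that $R=Y$ and that a dominant regime $\pi^*$ exists. Suppose also that $h$ is a threshold function, or that the model is finite. Then for every $B\ge0$ there is $\lambda\in[0,\infty]$ such that (1) is solved by an initial lottery between two regimes. One switches from $d$ to $\pi^*$ at the first stage with $\Lambda(S_t)\ge\lambda$. The other switches at the first stage with $\Lambda(S_t)>\lambda$.*

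This is lexical leapfrogging in time. One score, which does not depend on the budget, determines both who is switched and when. Every switch goes directly to the unconstrained optimum. When $T=1$ and $H>0$, formula (9) reduces to the score $\Delta/H$ of Scauda et al. (2026). In general, taking $\sigma=T+1$ shows that $\Lambda\le\Delta/H$, so the one-stage score can only overstate the case for acting now.

## 6 General harm functions

For other harm functions there is still an exact recursion, but its state is a whole distribution. Consider a finite model and a law $F$ on its outcome values. At terminal histories let $N(s,F)=R(s)-\lambda\int h(Y(s)-y)\,F(dy)$. Elsewhere let
$$N(s,z,F)=\min_{(F_x)}\sum_xP(x\mid s,z)\,N\big((s,z,x),F_x\big),\qquad N(s,F)=\max_zN(s,z,F).\tag{10}$$
The minimum is over families of laws with $\sum_xP(x\mid s,z)F_x=F$.

**Proposition 1.** *In a finite model with any harm function, define $J_\lambda$ by (3) with $M_\lambda(s)$ replaced by $\max_{z\ne d(s)}N(s,z,F_s)$. Then*
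$$\max_\pi\{\mathsf ER^\pi-\lambda\,\mathrm{Harm}(\pi)\}=\mathsf EJ_\lambda(X_1).$$
*This number is the value of a linear program whose size is polynomial in the number of histories.*

The law $F$ represents what the observed history reveals about the outcome the patient would have had under usual care. For two-point laws, (10) has the form of the risk-level recursion of Chow et al. (2015).

Proposition 1 is usable for trials with few stages. The number of histories grows exponentially in $T$, however, and Theorem 1(b) shows that a Markov structure does not remove the difficulty.

The proof of Theorem 1(b) has two parts. We first choose rewards so that a regime reaches the target only if it is perfectly hedged. The loss profiles of such regimes are obtained by taking convex hulls at decisions and intersections at chance moves. We then show that two different positive losses are enough for these operations to evaluate quantified Boolean formulas. Such formulas have also been used to prove hardness for multi-objective stochastic games (Chen et al., 2013). The additional difficulty here is that every loss profile must be a translate of one fixed function.

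## 7 Discussion

A bound on the probability of harm is a statement about many possible worlds. Theorem 2 shows that enforcing it optimally requires remembering only one number per patient. Planning then uses ordinary dynamic programming, and the guarantee can be checked in an ordinary trial. Grading harm by severity changes the problem qualitatively: lotteries become useful as hedges, and exact planning becomes PSPACE-hard.

Our analysis has limitations. We treat the kernels as known and do not derive rates for learning them. Theorem 1(b) concerns exact optimization and leaves the quality of efficient approximations open. Cross-world assumptions, such as independent disturbances across stages, shrink $\Gamma$ and may permit higher welfare. Finally, the constraint limits harm in the population and does not protect each individual.

## Appendix: Proofs

### A.1 Proofs of results in Sections 2 and 3

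*Proof of Lemma 1.* We use $\mu(-\infty,A]\ge U$ throughout.

(a) Taking limits from the right gives $\nu(-\infty,c]\ge\mu(-\infty,c]-\theta$. On $\{U>\theta\}$ we have $\nu(-\infty,A]\ge U-\theta$, and hence $A'\le A$.

(b) If $A'<A$, then $A>c$ or $A'<c$ for every $c$. This gives the upper bound. By the definition of $H$, we have $\nu(-\infty,c)\ge\mu(-\infty,c]-(1-H)$. For $\theta=1-H+\varepsilon$, it follows that $\nu(-\infty,A)>U-\theta$. Hence $A'<A$ on $\{U>\theta\}$, an event of probability at least $H-\varepsilon$. ∎

*Proof of Lemma 2.* It suffices to treat deterministic regimes. At a terminal history take $\tilde Y=Y$.

Let $s$ be nonterminal. For each $z$, draw the next covariate from $P(\cdot\mid s,z)$ and apply the induction hypothesis. This gives a joint law of the branch $z$ and a variable $\tilde Y_z\sim G_{s,z}$. Under this law, every regime starting with $z$ satisfies
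$$\lambda\,\mathsf P(Y^\pi>\tilde Y_z)\le PV(s,z)-\mathsf ER^\pi.$$

Put $\theta_z=r(s,z)/\lambda$. Using a single uniform variable $U$, set
$$\tilde Y=G_s^{-1}(U),\qquad\tilde Y_z=G_{s,z}^{-1}\big((U-\theta_z)\bmod1\big).$$
Then draw each branch from its conditional law given $\tilde Y_z$. The resulting array is admissible. As in the proof of Theorem 2, these conditional laws can be chosen Borel in $s$.

By (5) and Lemma 1(a), $\mathsf P(\tilde Y_z>\tilde Y)\le\theta_z$. A regime starting with $z$ therefore satisfies
$$\lambda\,\mathsf P(Y^\pi>\tilde Y)\le r(s,z)+PV(s,z)-\mathsf ER^\pi=V(s)-\mathsf ER^\pi.\qquad∎$$

### A.2 Proofs of results in Sections 4 and 5

*Proof of Corollary 1.* Let $p$ be the trajectory law of $\pi$. For a terminal history $s$ with treatments $\bar z$, let $p_0(s)=\mathsf P(S(\bar z)=s)$. Independence of the seed gives
$$\mathsf E_\gamma h(Y^\pi-Y^d)=\sum_{s:\,p_0(s)>0}p(s)\,\mathsf E_\gamma\{h(Y(s)-Y^d)\mid S(\bar z)=s\}.\tag{11}$$
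Thus Harm is a closed convex function of $p$ on the polytope of trajectory laws.

The pairs $(p,\mathrm{Cert})$ attained by aspiration regimes also form a polytope, namely the convex hull of the finitely many pairs attained by deterministic ones. The smallest certificate is therefore a closed convex function of $p$ as well. By (2) and Theorem 2(i), with $\lambda=1$ and arbitrary $R$, the two functions have the same convex conjugate. Hence they are equal. ∎

*Proof of Theorem 3.* By dominance, $\pi^*$ maximizes the expectation of $Y-\lambda\mathbf 1\{Y<c\}$ for all $\lambda$ and $c$. So $G_s$ is the outcome law of $\pi^*$ from $s$. For threshold harm, (6) and Lemma 1(b) give $M_\lambda=V-\lambda H$.

The same reduction holds for any $h$ in a finite model. Since $G_s$ dominates every $G_{s,z}$, we may take $\theta_z=0$ in the proof of Lemma 2. Then $Y^\pi\le\tilde Y$ almost surely for every regime. In step 2 of the proof of Theorem 2, use a coupling that attains $H(s)$. Any regime leaving $d$ at $s$ then has utility at most $V(s)$ and harm at least $H(s)$. Conversely, switching to $\pi^*$ at a stopping time $\tau$ causes harm at most $\mathsf EH(S_\tau)$.

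Since $V^d(S_t)$ is a martingale under $d$, in both cases we obtain
$$\max_\pi\{\mathsf EY^\pi-\mathsf EY^d-\lambda\,\mathrm{Harm}(\pi)\}=\max_\tau\mathsf E\{\Delta(S_\tau)-\lambda H(S_\tau)\}.\tag{12}$$

In this stopping problem, stopping at $s$ is optimal if and only if
$$\Delta(s)-\mathsf E_s\Delta(S_\sigma)\ge\lambda\{H(s)-\mathsf E_sH(S_\sigma)\}\quad\text{for all later stopping times }\sigma.$$
The left side is nonnegative, because $V(S_t)$ is a supermartingale under $d$. The condition is therefore equivalent to $\lambda\le\Lambda(s)$.

Let $\tau_\lambda$ and $\tau_\lambda^+$ be the two switching times in the theorem, set to $T+1$ if no switch occurs. We have shown that $\tau_\lambda$ is optimal in (12) for $0<\lambda<\infty$. On every path, $\tau_{\lambda'}$ eventually equals $\tau_\lambda$ as $\lambda'\uparrow\lambda$, and eventually equals $\tau_\lambda^+$ as $\lambda'\downarrow\lambda$. By dominated convergence, $\tau^+_\lambda$ is optimal too.

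Put $b(\lambda)=\mathsf EH(S_{\tau_\lambda})$. This function is left-continuous, with right limit $b(\lambda+)=\mathsf EH(S_{\tau_\lambda^+})$. Adding the optimality inequalities for two multipliers shows that it is nonincreasing. Comparison with never switching gives $\lambda b(\lambda)\le\mathsf E\Delta(X_1)$, so $b(\lambda)\to0$ as $\lambda\to\infty$. There are three cases.

- If $0<B<b(0+)$, choose $\lambda$ with $b(\lambda+)\le B\le b(\lambda)$. Mix $\tau_\lambda$ and $\tau_\lambda^+$ so that $\mathsf EH(S_\tau)=B$. The mixture is feasible, and it is optimal by (12).
- If $B\ge b(0+)$, then $\tau_0^+$ is feasible. Letting $\lambda\downarrow0$ in (12) shows that it attains the unconstrained optimum.
- If $B=0$, then $\tau_\infty$ is feasible. By (12), no harmless regime gains more than $\mathsf E\Delta(S_{\tau_\lambda})$, which tends to $\mathsf E\Delta(S_{\tau_\infty})$ as $\lambda\to\infty$. ∎

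### A.3 Proofs of results in Section 6

*Proof of Proposition 1.* Trajectory laws and joint laws $\gamma$ range over polytopes, and (11) is bilinear in them. By the minimax theorem, we may fix $\gamma$ first and then optimize the regime.

For a history $s$ of positive probability under its own treatment sequence, let $F_s^\gamma$ be the conditional law of $Y^d$ given that this sequence produces $s$. By (11), the best response to $\gamma$ solves an ordinary dynamic program with terminal reward $N(s,F_s^\gamma)$. By A1, these laws have two properties:

1. $F_s^\gamma=F_s$ whenever $s$ is consistent with $d$;
2. $F_s^\gamma=\sum_xP(x\mid s,z)F^\gamma_{(s,z,x)}$ for all $s$ and $z$.

Conversely, every family $(F'_s)$ with these properties comes from some $\gamma\in\Gamma$. This is the usual splitting argument (Aumann and Maschler, 1995). Draw the baseline trajectory first. Given $Y^d=y$, draw each remaining potential covariate after $(s,z)$ with probabilities $P(x\mid s,z)F'_{(s,z,x)}(y)/F'_s(y)$. Bayes' rule and induction verify A1 and show that $F^\gamma_s=F'_s$.

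Minimizing the dynamic program over these families, branch by branch, gives (10) and the stated recursion. Equivalently, introduce one law and one value variable for each history, impose the two properties and the Bellman inequalities, and minimize the initial value. This is the required linear program. ∎

*Proof of Theorem 1(b).* We reduce from the truth of a quantified Boolean formula in conjunctive normal form, which is PSPACE-complete (Stockmeyer and Meyer, 1973). Let the formula have $n$ variables, and put $m=2n$ and $K=3m$. Write $g(x)=h(-x)$. Fix rationals $0<b<a$ with $0<\alpha=g(b)<\beta=g(a)$.

**Step 1: Loss vectors.** Define $\rho(D)=g(D+b)/\alpha-g(D+a)/\beta$.

Polynomial-time computability rules out exponential growth of $g$ along a rational arithmetic progression. So for every rational $c>0$, there are rationals $D\to\infty$ with $g(D+b+c)/g(D+b)\to1$. Taking $c=a-b$, we can fix a rational $D'\ge a$ with $\rho(D')>0$. Taking $c=D'+a-b$, we get a sequence along which $\rho(D)$ is eventually positive and $\rho(D+D')/\rho(D)\to1$. Since $g(D'+b)/\alpha\ge\beta/\alpha>1$, we can fix a rational $D\ge a$ with
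$$\rho(D)>0,\qquad\frac{\rho(D+D')}{\rho(D)}\ne\frac{g(D'+b)}{\alpha}.\tag{13}$$
The numbers $D$ and $D'$ depend only on $h$.

The baseline outcomes will be $y_0=0$ and $y_1=a<y_2<\dots<y_K$, where the gaps after $y_1$ repeat the pattern $D,D',D'$. An outcome $y\ge0$ never harms a patient with $Y^d=y_0$. Its *loss vector* is $\ell(y)=(g(y_j-y))_{j=1}^K$. Put
$$e_k=\ell(y_k-a)/\beta,\qquad f_k=\ell(y_k-b)/\alpha.$$
Both vectors vanish before position $k$ and equal $1$ there. So $(e_k)$ is a basis. Write $x_k(w)$ for the coordinates of $w$ in this basis, and note that $x_1(w)=w_1$. With $\rho_k=\rho(y_{k+1}-y_k)>0$, we have
$$f_k=e_k+\rho_ke_{k+1}+\text{a combination of the }e_j\text{ with }j>k+1.$$

A *circuit* starts from the rays through the $e_k$ and $f_k$, and repeatedly forms the sum or the intersection of two cones already constructed. All cones below have circuits of polynomial size.

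**Step 2: Encoding bits.** For $j<K$, let $\mathcal U_j$ be the cone generated by $f_j$ and all $e_l$ with $l\ne j$. On $\mathcal U_j$ we have $x_{j+1}\ge\rho_jx_j$.

Block $i\le m$ consists of the indices $k,k+1,k+2$, where $k=3i-2$. Let
$$\mathcal E_i=(\mathcal U_k\cap\mathcal U_{k+1})+\operatorname{cone}(e_{k+1}).$$
On $\mathcal E_i$ we have $x_{k+2}\ge\rho_k\rho_{k+1}x_k$.

Let $\mathcal G_i$ be generated by $e_k,f_k,f_{k+1}$ and all $e_l$ outside block $i$. In positions $k,k+1,k+2$, the vectors $f_k-e_k$ and $f_{k+1}$ have entries
$$\big(0,\rho(D),\rho(D+D')\big)\quad\text{and}\quad\big(0,1,g(D'+b)/\alpha\big).$$
By (13), the generators of $\mathcal G_i$ therefore form a basis. In this basis, the coefficients of $e_k$ and $f_k$ add up to $x_k$. Let $\mathcal G_i^0$ be the face obtained by omitting $f_k$, and $\mathcal G_i^1$ the face obtained by omitting $e_k$. Finally, let
$$\mathcal C=\bigcap_{i\le m}(\mathcal G_i\cap\mathcal E_i)\cap\bigcap_{i<m}\mathcal U_{3i}.$$
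This cone has three properties.

- **(C1)** If a sum of vectors in $\mathcal C$ lies in a face $\mathcal G_i^\epsilon$, then so does each summand.
- **(C2)** A vector $w\in\mathcal C$ with $w_1>0$ cannot lie in both $\mathcal G_i^0$ and $\mathcal G_i^1$.
- **(C3)** There is an affine map $\omega\mapsto w(\omega)$ on $[0,1]^m$, computable in polynomial time and with positive first entry, such that $w(\omega)\in\mathcal C\cap\bigcap_i\mathcal G_i^{\omega_i}$ for all $\omega\in\{0,1\}^m$.

Property (C1) holds because $\mathcal C\subseteq\mathcal G_i$. For (C2), the inequalities above carry positivity from $x_1$ to the first coordinate of every block. That coordinate vanishes on the intersection of the block's two faces.

For (C3), write $\rho=\rho(D)$, $\rho'=\rho(D')$ and $\kappa=x_{k+2}(f_k)$, which is the same in every block. Choose a rational $q\ge\rho$ with $\rho'q-|\kappa|\ge\max\{\kappa,\rho\rho'\}$. For a large integer $L$, give $w(\omega)$ the positive coordinates
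$$(x_k,x_{k+1},x_{k+2})=L^i\,(1,\ q+\omega_i\rho,\ \rho'q+\omega_i\kappa)$$
in block $i$. We first check each membership on block $i$ itself.

- For $\mathcal G_i^{\omega_i}$, the block is matched by $L^i(e_k+qf_{k+1})$ if $\omega_i=0$, and by $L^i(f_k+qf_{k+1})$ if $\omega_i=1$.
- For $\mathcal U_{k+2}$, use $x_ke_k+x_{k+1}e_{k+1}+x_{k+2}f_{k+2}$.
- For $\mathcal E_i$, subtract a nonnegative multiple of $e_{k+1}$ to lower $x_{k+1}$ to $L^i\rho$. Up to nonnegative multiples of $e_{k+2}$, the block is then matched both by $L^if_k\in\mathcal U_k$ and by $L^i(e_k+\rho f_{k+1})\in\mathcal U_{k+1}$.

These combinations have zero coordinates in earlier blocks. In later blocks their coordinates are at most a constant times $L^i\max_{j,l}|x_l(f_j)|$, whereas those of $w(\omega)$ are at least a positive constant times $L^{i+1}$. An $L$ of polynomial bit length therefore leaves nonnegative remainders, which the generators $e_l$ outside the block supply. This proves (C3).

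**Step 3: Encoding the formula.** Declare variable $j$ true when bits $2j-1$ and $2j$ are equal. For a cone $\mathcal K\subseteq\mathcal C$ and a literal $\psi$ of variable $j$, put
$$\mathcal K[\psi]=\sum_{(\epsilon,\epsilon')}\mathcal K\cap\mathcal G_{2j-1}^\epsilon\cap\mathcal G_{2j}^{\epsilon'},$$
where the sum is over the two pairs of bits that make $\psi$ true.

Start from $\mathcal K=\mathcal C$. For each clause in turn, replace $\mathcal K$ by the sum of $\mathcal K[\psi]$ over its literals. Then process the variables $\psi_n,\dots,\psi_1$, from the innermost quantifier outwards. Replace $\mathcal K$ by $\mathcal K[\psi_j]+\mathcal K[\neg\psi_j]$ if the variable is existential, and by $\mathcal K[\psi_j]\cap\mathcal K[\neg\psi_j]$ if it is universal. Call the final cone $\mathcal K^*$, and put $w^*=w(\frac12,\dots,\frac12)$.

*If the formula is true, then $w^*\in\mathcal K^*$.* By (C3), the cone obtained after the clauses contains $w(\omega)$ for every $\omega$ that encodes a satisfying assignment. For either truth value of a variable, its two pairs of bits average to $(\frac12,\frac12)$. Since $w$ is affine, downward induction on $j$ gives the following statement. If the first $2j$ bits make the remaining formula true and all later entries of $\omega$ equal $\frac12$, then $w(\omega)$ lies in the cone obtained after processing $\psi_n,\dots,\psi_{j+1}$. Now take $j=0$.

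*If $\mathcal K^*$ contains a vector with $w_1>0$, then the formula is true.* Follow the construction backwards. At a sum, pass to a summand with positive first entry. At a universal quantifier, keep the vector and follow the side chosen by the opponent. By (C1), a face once entered is never left. By (C2), the two faces of a block are never both entered. The literal selected in each clause therefore agrees with the bits fixed at the quantifiers. This is a winning strategy for the existential player.

**Step 4: From the circuit to a Markov model.** The gates of the circuit become states, traversed from the output. At a sum, the treatment chooses between the two inputs. At an intersection, a fair coin chooses between them, whatever the treatment. At the ray through $\ell(y)$, the treatment chooses a *nominal outcome*, either $y$ or the harmless value $y_K$. Absorbing states bring all paths to a common length.

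For a regime in this circuit, let $u(s)$ be the expected loss vector of the nominal outcome given history $s$, and let $u$ be its initial value. Call the regime *balanced* if, at every coin toss that it reaches with positive probability, both results give the same value of $u(\cdot)$.

By induction over the gates, the vectors $u$ of balanced regimes form a polytope $\mathcal Q$. It is obtained by evaluating the circuit with the segments $[0,\ell(y)]$ as inputs and with convex hulls of unions in place of sums. Moreover,
$$\{w\in\mathcal K^*:w_K\le\alpha\}\subseteq\mathcal Q\subseteq\mathcal K^*.\tag{14}$$
The second inclusion is clear. The first holds at the inputs, since each input vector $\ell(y)$ has last entry at least $\alpha$, and it is preserved by intersections. It is also preserved by sums: if $w=w'+w''$, then $w$ is a convex combination of its nonzero summands, each rescaled to have last entry $w_K$.

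Rescale $w^*$ so that $w^*_K=\alpha$. Choose a rational $\eta>0$ of polynomial bit length with $K\eta<1/4$ and $K\eta\,g(y_K)<w_1^*/4$. Let $F$ put mass $1/4$ on $y_1$, mass $\eta$ on each of $y_2,\dots,y_K$, and the remaining mass, which exceeds $1/2$, on $y_0$. Write $\langle F,w\rangle=\sum_{j\ge1}F(y_j)w_j$ and set $B=\langle F,w^*\rangle$.

Every entry of a vector in $\mathcal Q$ is at most $g(y_K)$. So any $u\in\mathcal Q$ with $\langle F,u\rangle=B$ has $u_1>0$. By Step 3 and (14),
$$\text{the formula is true}\iff\langle F,u\rangle=B\text{ for some }u\in\mathcal Q.\tag{15}$$

We now complete the model. At stage 1, the baseline treatment leads to an absorbing outcome with law $F$, and the other treatment enters the circuit. Put $m_0=y_K+1$. After a nominal outcome $y$, a last fair coin gives either $y$ itself or the prize $2m_0+2\langle F,\ell(y)\rangle-y$. The prize exceeds $y_K$ and harms nobody. A regime that enters the circuit has
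$$\mathsf EY^\pi=m_0+\langle F,u\rangle.\tag{16}$$

**Step 5: Worst-case harm.** We claim that a regime entering the circuit has $\mathrm{Harm}(\pi)\ge\langle F,u\rangle$, with equality if and only if it is balanced.

Suppose first that it is balanced. Fix all potential covariates and average over the seed alone. Backward induction shows that the expected nominal loss vector is still $u$. A prize can only remove a loss, so the harm is at most $\langle F,u\rangle$ under every $\gamma$.

For the lower bound, set aside half of the population, all with $Y^d=y_0$, and give prizes to exactly this half. Toss all circuit coins independently of each other, of $Y^d$ and of this division. The resulting law satisfies A1 and has harm $\langle F,u\rangle$.

If the regime is not balanced, then at some reachable history and treatment the two results of the coin give vectors $u',u''$ with $u'_j\ne u''_j$ for some $j$. Modify only that coin, and only in the half without prizes. Raise the probability of its first result by $\varepsilon/F(y_j)$ when $Y^d=y_j$, and lower it by $\varepsilon/\{F(y_0)-\frac12\}$ when $Y^d=y_0$. The coin stays fair within each half, so A1 still holds for small $|\varepsilon|$. The harm changes by $\varepsilon(u'_j-u''_j)$ times the probability of reaching the coin. A suitable sign of $\varepsilon$ makes this change positive, which proves the claim.

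Staying with the baseline causes no harm and has mean below $m_0$. By (16) and the claim, every regime therefore satisfies $\mathsf EY^\pi-\mathrm{Harm}(\pi)\le m_0$. Equality holds exactly when the regime enters the circuit with probability one and is balanced. Hence some regime has $\mathrm{Harm}(\pi)\le B$ and $\mathsf EY^\pi\ge m_0+B$ if and only if $\langle F,u\rangle=B$ for some $u\in\mathcal Q$. By (15), this happens if and only if the formula is true. ∎

## References

Altman, E. (1999). *Constrained Markov Decision Processes*. Chapman & Hall/CRC.

Aumann, R. J. and Maschler, M. (1995). *Repeated Games with Incomplete Information*. MIT Press.

Ben-Michael, E., Imai, K. and Jiang, Z. (2024). Policy learning with asymmetric counterfactual utilities. *Journal of the American Statistical Association* 119.

Bertsekas, D. P. and Shreve, S. E. (1978). *Stochastic Optimal Control: The Discrete Time Case*. Academic Press.

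Brown, L. D. and Purves, R. (1973). Measurable selections of extrema. *Annals of Statistics* 1, 902–912.

Chen, T., Forejt, V., Kwiatkowska, M., Simaitis, A. and Wiltsche, C. (2013). On stochastic games with multiple objectives. *Mathematical Foundations of Computer Science*.

Chow, Y., Tamar, A., Mannor, S. and Pavone, M. (2015). Risk-sensitive and robust decision-making: a CVaR optimization approach. arXiv:1506.02188.

Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. *Journal of the Royal Statistical Society B* 41, 148–177.

Hau, J. L., Delage, E., Ghavamzadeh, M. and Petrik, M. (2023). On dynamic programming decompositions of static risk measures in Markov decision processes. arXiv:2304.12477.

Haugh, M. and Singal, R. (2023). Counterfactual analysis in dynamic latent state models. *International Conference on Machine Learning*.

Jin, Y. and Egami, N. (2026). Conformal policy learning with distribution-free safety guarantees. arXiv:2609.17296.

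Kallus, N. (2022). What's the harm? Sharp bounds on the fraction negatively affected by treatment. arXiv:2205.10327.

Lally, J., Kazemi, M. and Paoletti, N. (2025). Robust counterfactual inference in Markov decision processes. arXiv:2502.13731.

Laurendeau, J. D., Sarvet, L. and Stensrud, M. J. (2026). Optimal sequential decision-making with initiation regimes. arXiv:2609.29844.

Li, J., Wu, P. and Shi, C. (2026). Counterfactually safe reinforcement learning. arXiv:2605.25114.

Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory of Probability and Its Applications* 26, 803–806.

Murphy, S. A. (2003). Optimal dynamic treatment regimes. *Journal of the Royal Statistical Society B* 65, 331–355.

Qi, Y. and Xiong, X. (2026). Same predictions, different harms: causal auditing of patient world models. arXiv:2610.05198.

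Richardson, T. S. and Robins, J. M. (2013). Single world intervention graphs (SWIGs). Working Paper 128, Center for Statistics and the Social Sciences, University of Washington.

Richens, J., Beard, R. and Thompson, D. H. (2022). Counterfactual harm. *Advances in Neural Information Processing Systems* 35.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Mathematical Modelling* 7, 1393–1512.

Rüschendorf, L. (1982). Random variables with maximum sums. *Advances in Applied Probability* 14, 623–632.

Scauda, M., Freidling, T. and Zhao, Q. (2026). Counterfactual optimization of policy interventions: lexical ordering and leapfrogging. arXiv:2608.20505.

Shahn, Z. (2026). As good as it gets: bounds for oracle time-varying treatment strategies. arXiv:2608.03133.

Stockmeyer, L. J. and Meyer, A. R. (1973). Word problems requiring exponential time. *ACM Symposium on Theory of Computing*, 1–9.
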